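# Path Lengths in Metric Growing Networks with Any Number of Branches

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the metric growing network of Hase and Mendes, vertices are added along $m$ branches, and each links to an older vertex with probability proportional to (distance)$^{-\alpha}$. Its path lengths have been estimated heuristically in two extreme regimes. This paper determines the mean shortest path length up to constants for every $\alpha\ge0$, every $m$ and every time $t$, and corrects several of the earlier estimates. Exact asymptotics and limit laws are proved for $m\gg t$, and for $1\ll m\ll t$ when $\alpha>2$. The merging of paths from different branches is solved through an exact generating function. The merging scale has transitions at $\alpha=3/2,2,3,4$ and is smallest at $\alpha=3$, where it equals $m\ln m\ln\ln m$.

## 1. Introduction

When long links are unlikely, the geometry in which a network lives competes with the small-world property. Power-law link probabilities are a standard way to tune this competition, in static networks [1] and in growing ones [2, 3]. Hase and Mendes [4] isolated the effect of geometry in a tree that grows outward from a central node along $m$ branches. They computed mean degrees and tabulated the typical path length at time $t$ for $m\ll t$ and for $m\gg t$. Their tables rest on two approximations: each link is replaced by its mean radial length, and each path is routed through the central node.

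The one-branch case is a recursive tree with ageing and is better understood. Dorogovtsev, Krapivsky and Mendes [5] found its mean depth by a self-consistent analysis, including the value $3\pi^{-2}\ln^2t$ at $\alpha=1$. At that point the path to the root is the harmonic descent chain, treated rigorously by Aldous and Pittel [6]. Depths and heights for related attachment rules are studied in [7, 8].

Distances between vertices also depend on where their paths to the root merge. In translation-invariant models, merging is certain exactly when the renewal function is not square summable. Hammond and Sheffield [9] showed this on $\mathbb Z$, where the threshold corresponds to $\alpha=3/2$, and Biermé, Durieu and Wang [10] extended the criterion to $\mathbb Z^d$. The same threshold occurs in the seed bank model of [11], whose population plays the role of the branches but has no geometry. Coalescing short-range walks on tori and cylinders are treated in [12, 13]. These works do not cover a long-range kernel on a growing number of branches.

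This paper treats that case without either approximation. Sections 2 and 3 give the notation and the model. Section 4 gives the order of the mean path length for all parameters, and Section 5 its exact asymptotics for $m\gg t$. Section 6 solves the merging problem, and Section 7 applies the solution to $m\ll t$. Section 8 concludes. All proofs are in the Appendix.

## 2. Notations

I) $f\lesssim g$, or $f=O(g)$, means $|f|\le Cg$, with $C$ depending only on $\alpha$ and on parameters declared fixed. $f\asymp g$ means $f\lesssim g\lesssim f$.

II) $f\sim g$ means $f/g\to1$, and $\Rightarrow$ denotes convergence in distribution. A random variable is *of order* $f$ if its ratio to $f$ is asymptotically tight in $(0,\infty)$.

III) For $b\in\mathbb Z_m$, $|b|$ is the cyclic distance from $b$ to $0$.

IV) Two sums occur throughout:
$$\sigma(r)=\sum_{1\le d\le r}d^{2-\alpha},\qquad B(r)=\sum_{1\le d\le r}(2d-1)d^{-\alpha}.$$
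For $\alpha>2$, $B:=B(\infty)=2\zeta(\alpha-1)-\zeta(\alpha)$.

## 3. Model

At time $t$ the vertices are the central node, of radius $0$, and the pairs $(r,b)$ with radius $1\le r\le t$ and branch $b\in\mathbb Z_m$. For $s<r$, the metric distance from $(r,b)$ to $(s,b')$ is
$$d=r-s+\min\{2s,|b-b'|\}.\tag{1}$$
Independently, each non-central vertex chooses a parent of smaller radius, with probability proportional to $d^{-\alpha}$. This is the $m$-branch rule of [4], used here for all $m\ge1$.

The result is a tree, and $\operatorname{dist}$ denotes the number of links between two of its vertices. The *line* of a vertex is its sequence of ancestors, and its *depth* $D$ is the number of steps to the central node. Let $X,X'$ be independent uniform vertices, and put
$$\ell(t,m)=\mathbb E\operatorname{dist}(X,X').$$

Reveal the line of one vertex, and then the line of another until it reaches the first. No choice of parent is used twice. Hence the path length has the law of $i+j$, where two *independent* lines reach their first common vertex after $i$ and $j$ steps. This description is used throughout.

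## 4. Shortest path length

**Theorem 1.** *For every $\alpha\ge0$, one has $\ell(t,m)\asymp L(t,m)$ uniformly in $t\ge2$ and $m\ge1$, where $L$ is given below.*

| $\alpha$ | $L(t,m)$ |
|---|---|
| $0\le\alpha<1$ | $\ln t$ |
| $\alpha=1$ | $\ln t+\ln^2(1+t/m)$ |
| $1<\alpha<2$ | $\ln t+(t/m)^{\alpha-1}$ |
| $\alpha=2$ | $\ln t+\dfrac{t\ln(2m)}{m\ln(2+t/m)}$ |
| $\alpha>2$ | $\ln t+\dfrac{t}{\sigma(m)+mt^{2-\alpha}}$ |

In the last row, $\sigma(m)\asymp m^{3-\alpha}$, $\ln(2m)$ or $1$ according as $\alpha<3$, $\alpha=3$ or $\alpha>3$. In particular, for $\alpha>2$ the network has $\ell=O(\ln t)$ exactly when $m\gtrsim t^{\alpha-1}/\ln t$.

The theorem corrects the tables of [4] in three places.

- At $\alpha=1$ and fixed $m$, the order is $\ln^2t$ rather than $\ln t$, in agreement with [5].
- The two entries $t^{\alpha-2}/m$ should be $\ln t+t^{\alpha-1}/m$. The mean step computed in the appendix of [4] already points to this power.
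- At $\alpha=3$ and $t\ll m\ll t^2$, the entry $t^2/(m\ln t)$ should be $\ln t+\min\{t/\ln t,\,t^2/m\}$.

## 5. Large number of branches

For $m\gg t$, most pairs of vertices are joined by a metric geodesic through the central node. Define
$$A=\int_0^1\frac{dy}{(1+y)^\alpha},\qquad \chi=\frac1A\int_0^1\frac{\ln(1/y)}{(1+y)^\alpha}\,dy,\qquad \kappa=\int_0^1\frac{1-y^{\alpha-1}}{(1+y)^\alpha}\,dy\quad(\alpha\ge2),$$
and put $q=\sigma(t)t^{\alpha-2}/m$. For $\alpha<3$ one has $q\asymp t/m$.

**Theorem 2.** *Let $t\to\infty$ and $m/t\to\infty$.*

*(i) If $q\to0$, then*
$$\ell\sim\frac2\chi\ln t\quad(\alpha\le2),\qquad \ell\sim\frac2\chi\ln t+\frac{2B}{\alpha\kappa}\,\frac{t^{\alpha-1}}m\quad(\alpha>2).\tag{2}$$

*(ii) If $q\to0$, $\alpha>2$ and $m\ln t=o(t^{\alpha-1})$, then*
$$\frac m{t^{\alpha-1}}\operatorname{dist}(X,X')\Rightarrow\frac BA(Z+Z'),\qquad Z=U^{\alpha-1}\sum_{j\ge0}E_j\,(\xi_1\cdots\xi_j)^{\alpha-1}.$$
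*Here $U$ is uniform on $(0,1)$, the $E_j$ are standard exponential, and the $\xi_j$ have density $A^{-1}(1+y)^{-\alpha}$ on $(0,1)$. All are independent, and $Z'$ is an independent copy of $Z$.*

*(iii) If $q\to\infty$, which forces $\alpha\ge3$, then $\ell\sim Bt/\sigma(t)$.*

In case (ii) a line makes almost no radial progress until it takes a rare link across the centre, so its length stays random on its own scale.

## 6. Path length along the border

Let $\alpha>1$. Far from the centre, a line is close to a random walk on the cylinder $\mathbb Z\times\mathbb Z_m$. Its inward step $J\ge1$ and its sideways step $Y\in\mathbb Z_m$ have the law
$$\mathbb P(J=n,Y=b)=\frac{(n+|b|)^{-\alpha}}{N_m},\tag{3}$$
where $N_m$ is the normalization. Start two independent walks on independent uniform branches, one of them $a\ge0$ levels further out. Let $\Lambda_a$ be their total number of steps to the first common vertex, with $\Lambda_a=\infty$ if there is none.

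For $\varepsilon>0$ and $\omega_k=2\pi k/m$, define $u_k$ and $H_k$ by
$$\hat u_k(\lambda):=\sum_{n\ge0}u_k(n)e^{-\lambda n}=\frac1{1-e^{-\varepsilon}\,\mathbb E[e^{-\lambda J}\cos\omega_kY]},\qquad H_k=\sum_{n\ge0}u_k(n)^2.\tag{4}$$
Then, exactly,
$$\mathbb E\,e^{-\varepsilon\Lambda_a}=\frac{\sum_{n\ge0}u_0(n)u_0(n+a)}{\sum_{k\in\mathbb Z_m}H_k}.\tag{5}$$
This is a weighted form of the intersection identity of [9, 10]. It can be evaluated because, for the kernel (3), every sequence $u_k$ turns out to be nonnegative and nonincreasing.

The evaluation gives a merging scale $\tau(m)$ and a limit variable $\Lambda_*\in(0,\infty)$.

| $\alpha$ | $\tau(m)$ | $\mathbb E\,e^{-x\Lambda_*}$ |
|---|---|---|
| $3/2<\alpha<2$ | $m^{(2\alpha-2)/(2\alpha-3)}$ | $\big(1+cx^{(2\alpha-3)/(\alpha-1)}\big)^{-1}$ |
| $2\le\alpha<3$ | $m^{4-\alpha}$ | $(1+cx)^{-1}$ |
| $\alpha=3$ | $m\ln m\ln\ln m$ | $(1+cx)^{-1}$ |
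| $3<\alpha<4$ | $m^{\alpha-2}$ | $\big(\sum_{k\in\mathbb Z}x/(x+\mu_k)\big)^{-1}$ |
| $\alpha=4$ | $m^2/\ln m$ | $\tanh(\sqrt{cx})/\sqrt{cx}$ |
| $\alpha>4$ | $m^2$ | $\tanh(\sqrt{cx})/\sqrt{cx}$ |

The constant $c>0$ depends only on $\alpha$. It equals $2$ at $\alpha=2$ and $2B/\pi^2$ at $\alpha=3$. In the fourth row,
$$\mu_k=\frac2{(\alpha-1)B}\int_0^{1/2}(1-\cos2\pi ky)\,y^{1-\alpha}\,dy.\tag{6}$$

**Theorem 3.** *Let $\alpha>1$ and $t,m\to\infty$. Let $d_\partial$ be the path length between two independent uniform vertices of radius $t$.*

*(i) If $\alpha>3/2$ and $L/\tau\to\infty$, then $d_\partial/\tau\Rightarrow\Lambda_*$.*

*(ii) If $\alpha>3/2$ and $L/\tau$ is bounded, or if $\alpha<3/2$, then $d_\partial$ is of order $L$.*

*(iii) Let $\alpha=3/2$. If $\ln t=o(m^2)$, then $d_\partial$ is of order $L$. If $m^2=o(\ln t)$, then $\ln d_\partial$ is of order $m^2$.*

The scale $\tau$ is not monotone in $\alpha$. For $\alpha<3$ lines jump over each other, while for $\alpha>3$ they spread slowly around the cylinder.

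## 7. Small number of branches

For $\alpha>2$ let $v=\mathbb EJ$. As $m\to\infty$,
$$Bv\sim\frac{2(m/2)^{3-\alpha}}{(\alpha-1)(\alpha-2)(3-\alpha)}\quad(\alpha<3),\qquad Bv\sim\ln m\quad(\alpha=3),\qquad Bv\to\zeta(\alpha-2)\quad(\alpha>3).$$

**Theorem 4.** *Let $\alpha>2$, $m\to\infty$, $m=o(t)$ and $\tau v/t\to\theta\in[0,\infty]$. Then*
$$\frac vt\operatorname{dist}(X,X')\Rightarrow\min\{U+U',\ |U-U'|+\theta\Lambda_*\},$$
*where $U,U'$ are uniform on $(0,1)$ and $U,U',\Lambda_*$ are independent. The means converge too. In particular, $\ell\sim t/v$ if $\theta=\infty$ and $\ell\sim t/(3v)$ if $\theta=0$.*

So in this regime, routing paths through the central node is asymptotically exact only when $t\gg\tau v$ fails in the strong sense $t\ll\tau v$. For $t\gg\tau v$ it overestimates the mean by a factor of three.

## 8. Conclusions

The order of the mean path length is now known for all $\alpha$, $m$ and $t$. The number of branches changes both the radial speed of a line and the scale on which lines merge. The second effect produces transitions at $\alpha=3/2$ and $\alpha=4$ that the mean depth does not show. Exact constants for $\ell$ are not obtained here for $\alpha\le2$ with $m\lesssim t$, or in the windows $m\asymp t$ and $q\asymp1$. The diameter is not treated.

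## A. Appendix

### A.1 On the normalization

The radii $R_0,R_1,\dots$ along a line form a decreasing Markov chain absorbed at $0$. By (1), its transition weights are $W(r,0)=r^{-\alpha}$ and
$$W(r,s)=\sum_{b\in\mathbb Z_m}\max\{(r-s+|b|)^{-\alpha},(r+s)^{-\alpha}\},\qquad1\le s<r.\tag{A1}$$
Put $N(r)=\sum_sW(r,s)$ and $M(r)=\sum_s(r-s)W(r,s)$. The mean radial step is $\Delta(r)=M(r)/N(r)$.

Define $h=1+F$, where $F=0$ for $\alpha<1$, and $F(r)$ equals
$$\ln\Big(1+\frac rm\Big),\qquad\Big(\frac rm\Big)^{\alpha-1},\qquad\frac{r\ln(2\min\{r,m\})}{m\ln(2+r/m)},\qquad\frac r{\sigma(m)+mr^{2-\alpha}}$$
for $\alpha=1$, $1<\alpha<2$, $\alpha=2$ and $\alpha>2$ respectively. The function $h$ is nondecreasing, and $h(2r)\lesssim h(r)$.

**Lemma 1.** *$\Delta(r)\asymp r/h(r)$ for all $r,m\ge1$.*

*Proof.* The case $r=1$ is trivial. For $r\ge2$, group the possible parents by $d=n+|b|$, where $n=r-s$. For each $d\le r$ there are $\min\{2d-1,m\}$ of them, counting the central node when $d=r$. Each has weight $d^{-\alpha}$, and their values of $n$ sum to $\asymp d\min\{d,m\}$. All other weights are at most $r^{-\alpha}$, and every weight is at least $(2r)^{-\alpha}$. Hence
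$$N(r)\asymp\sum_{d\le r}\min\{d,m\}d^{-\alpha}+mr^{1-\alpha},\qquad M(r)\asymp\sum_{d\le r}\min\{d,m\}d^{1-\alpha}+mr^{2-\alpha}.\tag{A2}$$

- For $\alpha<2$, this gives $N\asymp mr^{1-\alpha}h(r)$ and $M\asymp mr^{2-\alpha}$.
- For $\alpha=2$, it gives $N\asymp\ln(2\min\{r,m\})+m/r$ and $M\asymp m\ln(2+r/m)$.
- For $\alpha>2$, it gives $N\asymp1+mr^{1-\alpha}$ and $M\asymp\sigma(m)+mr^{2-\alpha}$, because $\sigma(m)-\sigma(r)\le mr^{2-\alpha}$.

Taking ratios, and using $\Delta(r)\le r$ in the last case, proves the lemma. ∎

### A.2 On the depth

Following the standard test function for decreasing chains [14], put
$$g(r)=\sum_{1\le j\le r}h(j)/j.$$
For $\alpha>1$ there is $c'>0$ with $F(s)\lesssim(s/r)^{c'}F(r)$ for $s\le r$. Thus $g(r)\asymp\ln(2r)+F(r)$. Direct summation handles $\alpha\le1$. In all cases
$$g(t)\asymp L(t,m).$$
At $\alpha=2$ and $t\le m$, both $F(t)$ and the second term of $L$ are $O(\ln t)$.

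**Lemma 2.** *For a line started at radius $r\ge1$, any $s<r$ and any integer $K\ge0$,*
$$\mathbb E_rD\asymp g(r),\qquad\mathbb E_rD^2\lesssim g(r)^2,\qquad\mathbb P_r(R_K\le s)\lesssim\frac K{g(r)-g(s)}.$$

*Proof.* We first show $\mathbb E_r[g(r)-g(R_1)]\asymp1$, which is trivial for $r=1$. For $r\ge2$ the properties of $h$ give
$$\frac{r-s}r\,h(r)\lesssim g(r)-g(s)\lesssim h(r)\ln\frac{r+1}{s+1}.$$
The lower bound follows from Lemma 1. For the upper bound, the logarithm is $O((r-s)/r)$ when $s\ge r/2$, while $W(r,s)\lesssim mr^{-\alpha}$ when $s<r/2$. By (A2),
$$\sum_sW(r,s)\ln\frac{r+1}{s+1}\lesssim\frac{M(r)}r+mr^{1-\alpha}\lesssim\frac{M(r)}r,$$
and Lemma 1 applies again.

Summing the decrements of $g$ along the line gives the first claim. The Markov property and $D^2\le2\sum_{i<D}(D-i)$ give the second. Markov's inequality for $g(r)-g(R_K)$ gives the third. ∎

### A.3 Proof of Theorem 1

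The upper bound follows from $\operatorname{dist}(X,X')\le D(X)+D(X')$. For the lower bound we may assume that $t$ is large, since always $\ell\ge2/3$ and $L\lesssim t$.

With probability at least $1/10$, $X$ has radius at least $3t/4$ and $X'$ has radius at most $t/2$. The path between them then contains the line of $X$ down to radius $t/2$. By Lemma 2, this takes $\gtrsim h(t)$ steps with conditional probability at least $1/2$. Hence $\ell\gtrsim h(t)$. If $L>\ln^3t$, then $\alpha>1$ and $L\asymp h(t)$, and the proof is complete.

Suppose now that $L\le\ln^3t$, and put $s_0=t^{3/4}$. Let $X'_j$ be the $j$th vertex on the line of $X'$. We claim that
$$\mathbb P(X'_j=(s,b))\le t^{-1/2}\qquad\text{for all }j\ge0,\ s>s_0,\ b\in\mathbb Z_m.\tag{A3}$$
By rotational symmetry the left side is $\pi_j(s)/m$, where $\pi_j$ is the law of the radius. This proves (A3) if $m\ge\sqrt t$.

If $m<\sqrt t$ and $r>s>s_0$, then $W(r,s)=w(r-s)$, where $w(n)=\sum_b(n+|b|)^{-\alpha}$ is nonincreasing. Also $N(r)\ge\sum_{n\le s}w(n)$. The bound $\pi_j(s)\le t/s^2$ for $s>s_0$ holds at $j=0$. If it holds at $j$, then
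$$\pi_{j+1}(s)\le\frac t{s^2}\,\frac{\sum_{n\ge1}w(n)(1+n/s)^{-2}}{\sum_{n\le s}w(n)}\le\frac t{s^2}.$$
The last step holds because the factors $(1+n/s)^{-2}$ lie in $[0,1]$ and sum to at most $s$. This proves (A3).

For $r\ge t/2$, monotonicity of $h$ gives $g(s_0)\lesssim h(s_0)\ln t\lesssim g(r)-g(s_0)$. Hence $g(r)-g(s_0)\gtrsim L$. Take $K=\lfloor\eta L\rfloor$ with $\eta>0$ a small constant. By Lemma 2, with probability at least $1/3$ the line of $X$ stays above $s_0$ for $K$ steps. Given such a line, (A3) shows that $\operatorname{dist}(X,X')\le K$ has probability at most $(K+1)^2t^{-1/2}=o(1)$. Therefore $\ell\gtrsim L$. ∎

### A.4 Proof of Theorem 2

**Reduction to depths.** An independent line of $X'$ visits a given non-central vertex with probability at most $1/m$. The two lines therefore meet before the central node with probability at most $\mathbb ED(X)/m\le t/m\to0$. By Lemma 2 and the Cauchy–Schwarz inequality, the depth of their meeting point has mean $o(L)$. Thus $\ell\sim2\,\mathbb ED(X)$. With probability tending to one, the path length is the sum of two independent depths.

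**Far and near steps.** Assume $m\ge4t$. For $1\le s<r$ write
$$W(r,s)=m(r+s)^{-\alpha}+V(r,s),$$
and put $V(r,0)=r^{-\alpha}$. Call a step *far* or *near* according to which of these two nonnegative weights produces it.

Only the $O(r^2)$ terms of (A1) with $|b|<2s$ contribute to $V$. Those with $d\le r$ contribute $d^{-\alpha}+O(r^{-\alpha})$ each, and the others $O(r^{-\alpha})$. Hence
$$\sum_sV(r,s)=B(r)+O(r^{2-\alpha}),\qquad\sum_s(r-s)V(r,s)=\sigma(r)+O(r^{3-\alpha}),\tag{A4}$$
and $V(r,s)\lesssim r^{1-\alpha}$ for $s\le r/2$.

Below, $o(1)$ denotes a term that is uniformly small for $r_0<r\le t$ once $r_0$ and $t$ are large. Since $r^{2-\alpha}=o(mr^{1-\alpha})$, and $B(r)\lesssim r^{2-\alpha}$ for $\alpha<2$,
$$N(r)=(1+o(1))\big(Amr^{1-\alpha}+\mathbf 1_{\alpha\ge2}B(r)\big).\tag{A5}$$

**Part (i).** Take
$$f(r)=\frac{\ln(r+1)}\chi+\mathbf 1_{\alpha\ge2}\,\frac{B(r)r^{\alpha-1}}{\kappa m}.$$
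For $\alpha\ge2$, $B(r)$ is increasing and slowly varying. Riemann sums then show that $\sum_sm(r+s)^{-\alpha}(f(r)-f(s))$ also equals the right side of (A5).

It remains to bound $\sum_sV(r,s)(f(r)-f(s))$. By (A4), the first term of $f$ contributes $O(\sigma(r)/r+r^{2-\alpha})=o(N(r))$. For the second term use
$$B(r)r^{\alpha-1}-B(s)s^{\alpha-1}\lesssim(r-s)B(r)r^{\alpha-2}.$$
Its contribution is $O(B(r)\sigma(r)r^{\alpha-2}/m)=O(qB(r))=o(N(r))$.

Thus $\mathbb E_r[f(r)-f(R_1)]=1+o(1)$. A line makes at most $r_0$ steps from radii at most $r_0$, so summation gives $\mathbb E_rD=(1+o(1))f(r)+O(r_0)$. Averaging over $r$ gives (2). At $\alpha=2$ the second term of $f$ is $O(t\ln t/m)=o(\ln t)$.

**Part (ii).** Fix $\delta>0$. At radius $r\ge\delta t$, a step is far with probability $(A/B+o(1))mr^{1-\alpha}$, which tends to zero. A far step multiplies the radius by a factor that converges in law to $\xi_1$. By (A4), the near steps among $O(t^{\alpha-1}/m)$ steps have mean total radial length $O(qt)=o(t)$.

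Hence, for fixed $j$, the first $j$ waiting times between far steps, multiplied by $m/t^{\alpha-1}$, converge jointly to
$$(B/A)\,E_i\,(U\xi_1\cdots\xi_i)^{\alpha-1},\qquad0\le i<j.$$
The radius $R$ reached after these $j$ far steps satisfies $R/t\Rightarrow U\xi_1\cdots\xi_j$. By Lemma 2, the remaining depth has conditional mean $O(\ln t+R^{\alpha-1}/m)$. On the scale $t^{\alpha-1}/m$ this vanishes as $t\to\infty$ and then $j\to\infty$.

**Part (iii).** Here $mt^{2-\alpha}=o(\sigma(t))$. By (A4) and (A5), $\Delta(r)\sim\sigma(t)/B$ uniformly for $\delta t\le r\le t$. The mean number of steps from $r$ to a radius below $\delta t$ therefore lies between $(1+o(1))B(r-\delta t)/\sigma(t)$ and $(1+o(1))Br/\sigma(t)$. The remaining depth has mean $\lesssim g(\delta t)\lesssim\ln t+\delta t/\sigma(t)$, with a constant independent of $\delta$. Average over $r$ and let $\delta\to0$. ∎

### A.5 On the generating function

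**Proof of (5).** Let
$$G(n,b)=\sum_{i\ge0}e^{-\varepsilon i}\,\mathbb P\big(\text{the first $i$ steps sum to }(n,b)\big).$$
By symmetry in $b$, its Fourier transform in $b$ is $u_k(n)$.

Give weight $e^{-\varepsilon(i+j)}$ to each coincidence of the two walks at steps $i$ and $j$. For uniform starting branches, the mean total weight is $m^{-1}\sum_nu_0(n)u_0(n+a)$. For a common starting vertex, it is $\sum_{n,b}G(n,b)^2=m^{-1}\sum_kH_k$, by Parseval's identity.

Both walks move strictly inward. The event that $(i,j)$ is the first coincidence thus depends only on their first $i$ and $j$ steps. Restarting the walks there shows that the first mean equals $\mathbb Ee^{-\varepsilon\Lambda_a}$ times the second. ∎

Define
$$\Phi(\lambda)=\mathbb E[1-e^{-\lambda J}],\qquad\Psi_k=\mathbb E[1-\cos\omega_kY],\qquad\Xi_k(\lambda)=\mathbb E[(1-e^{-\lambda J})(1-\cos\omega_kY)].$$
Then
$$1/\hat u_k(\lambda)=1-e^{-\varepsilon}+e^{-\varepsilon}\big(\Phi(\lambda)+\Psi_k-\Xi_k(\lambda)\big).\tag{A6}$$

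**Lemma 3.** *Each $u_k$ is nonnegative and nonincreasing, $\Psi_k\le1$, and $1/\hat u_k(\lambda)\ge\max\{\Phi(\lambda),\Psi_k\}$. Moreover,*
$$\sum_{n<n_0}u_k(n)^2\lesssim\int_{1/(n_0+1)}^1\hat u_k(\lambda)^2\,d\lambda,\qquad H_k\asymp\int_0^1\hat u_k(\lambda)^2\,d\lambda.\tag{A7}$$

*Proof.* For even $m$ and $0<y<1$, summing two geometric series gives
$$\sum_{b\in\mathbb Z_m}y^{|b|}\cos\omega_kb=\frac{(1-y^2)(1-(-1)^ky^{m/2})}{1-2y\cos\omega_k+y^2}>0.$$
So $b\mapsto y^{|b|}$ is positive definite. The same holds for odd $m$, by restricting $y^{|b|/2}$ from $\mathbb Z_{2m}$ to the even residues. Since $d^{-\alpha}=\Gamma(\alpha)^{-1}\int_0^\infty e^{-wd}w^{\alpha-1}dw$, it follows that
$$p(n):=e^{-\varepsilon}\,\mathbb E[\cos\omega_kY;\,J=n]=\int_0^\infty e^{-wn}\,\nu(dw)$$
for a positive measure $\nu$. In particular $p(n)\ge0$. This gives $u_k\ge0$, $\Psi_k\le1$ and the bound on $1/\hat u_k$.

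The sequence $T_n=1-\sum_{1\le j\le n}p(j)$ is a positive constant plus a mixture of geometric sequences. It is therefore log-convex, with $T_0=1$. Kaluza's theorem [15] states that, for such a sequence, all coefficients of $1/\sum_nT_ny^n$ after the first are nonpositive. This reciprocal is $(1-y)\sum_nu_k(n)y^n$, so $u_k$ is nonincreasing.

Monotonicity gives $u_k(n)\le e\,\hat u_k(1/(n+1))/(n+1)$. Squaring and summing gives the upper bounds in (A7). Conversely,
$$\int_0^1\hat u_k^2\,d\lambda\lesssim\sum_{n,n'}\frac{u_k(n)u_k(n')}{n+n'+1}\le\pi H_k$$
by Hilbert's inequality. ∎

**Lemma 4.** *Consider a sequence of parameters $(m,k,\varepsilon)$, together with numbers $\delta>0$ and $\rho\to\infty$. Fix $\gamma\in(1/2,1]$, and suppose that*

*(a) $\delta\,\hat u_k(y/\rho)\to1/(1+y^\gamma)$ for every $y\ge0$;*

*(b) $\lim_{K\to\infty}\limsup\,\delta^2\rho\int_{K/\rho}^1\Phi(\lambda)^{-2}d\lambda=0$.*

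*Then $\varphi(s)=\delta\rho\,u_k(\lfloor\rho s\rfloor)$ converges in $L^2(0,\infty)$ to a nonzero function that depends only on $\gamma$ and equals $e^{-s}$ for $\gamma=1$. In particular $H_k\sim C_\gamma/(\delta^2\rho)$, with $C_\gamma\in(0,\infty)$ and $C_1=1/2$.*

*Proof.* By (a) and the continuity theorem for Laplace transforms, $\varphi(s)ds$ converges weakly to the probability measure with transform $1/(1+y^\gamma)$. The densities are monotone, so they converge almost everywhere. They also satisfy $\varphi(s)\le(1+o(1))/s$, which gives $L^2$ convergence on $[1/K,\infty)$. By Lemma 3 and (b), $\int_0^{1/K}\varphi^2$ is asymptotically small for large $K$. ∎

### A.6 On the merging scale

**Proposition.** *Let $m\to\infty$. If $\alpha>3/2$, then $\Lambda_0/\tau\Rightarrow\Lambda_*$. If $\alpha=3/2$, then $\ln\Lambda_0$ is of order $m^2$. If $1<\alpha<3/2$, then $\mathbb P(\Lambda_0<\infty)\to0$.*

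*Proof.* Put $S=\sum_{k\ne0}H_k$. By (5),
$$\mathbb Ee^{-\varepsilon\Lambda_0}=\frac1{1+S/H_0}.$$
Since $H_{-k}=H_k$, it suffices to consider $0\le k\le m/2$. For $\alpha>3/2$ take $\varepsilon=x/\tau$, with $x>0$ fixed.

**Step 1: the step law.** From (3),
$$\mathbb P(J=n)\asymp\frac{\min\{n,m\}n^{-\alpha}}{N_m},\qquad\mathbb P(Y=b)\asymp\frac{(1+|b|)^{1-\alpha}}{N_m}.$$
For $\alpha<2$, $\alpha=2$ and $\alpha>2$ respectively, $N_m$ is asymptotic to $\frac{2(m/2)^{2-\alpha}}{(\alpha-1)(2-\alpha)}$, $2\ln m$ and $B$. Summing against $\min\{1,\lambda n\}$ gives, for $0<\lambda\le1$,
$$\Phi(\lambda)\asymp\begin{cases}\min\{1,(m\lambda)^{\alpha-1}\},&\alpha<2,\\ m\lambda\ln(2/(m\lambda))/\ln m,&\alpha=2,\ m\lambda\le1,\\ \lambda\,\sigma(\min\{m,1/\lambda\}),&\alpha>2.\end{cases}\tag{A8}$$
If $m\lambda\to0$, then in the same three cases
$$\Phi(\lambda)\sim\Gamma(3-\alpha)\Big(\frac{m\lambda}2\Big)^{\alpha-1},\qquad\Phi(\lambda)\sim\frac{m\lambda\ln(1/(m\lambda))}{2\ln m},\qquad\Phi(\lambda)\sim v\lambda.\tag{A9}$$
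In the first two cases the sum is dominated by $n\gg m$, where $\mathbb P(J=n)\sim mn^{-\alpha}/N_m$. In the third, $v\asymp\sigma(m)$ and $\mathbb E[J;J>Km]\lesssim K^{2-\alpha}v$. For $\alpha>3$ the third formula holds whenever $\lambda\to0$, by dominated convergence.

For $\alpha>2$ and $k\ge1$, keeping only the terms with $b\le\pi/\omega_k$ gives
$$\Psi_k\gtrsim\omega_k^2\sum_{1\le b\le\pi/\omega_k}b^{3-\alpha}.\tag{A10}$$

**Step 2: the mode $k=0$.** Apply Lemma 4 with $\delta=\varepsilon$. In each case below, (a) follows from (A6) and (A9).

For $3/2<\alpha<2$, take $\gamma=\alpha-1$ and $\rho=(m/2)(\Gamma(3-\alpha)/\varepsilon)^{1/\gamma}$. By (A8), the expression in (b) is $O(1/m+K^{1-2\gamma})$. Hence $H_0\sim c'\varepsilon^{1/\gamma-2}/m$ for a constant $c'>0$.

For $\alpha=2$, take $\gamma=1$ and $\rho=m/\varepsilon$. Here $\Phi\gtrsim m\lambda$ for $\lambda\le m^{-2}$, and $\Phi\gtrsim\min\{1,m\lambda\}/\ln m$ for all $\lambda$. The expression in (b) is $O(1/K+m^{-1}\ln^2m)$. Hence $H_0\sim1/(2m\varepsilon)$.

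For $\alpha>2$, take $\gamma=1$ and $\rho=v/\varepsilon$. If $\alpha>3$, then $\Phi\asymp\lambda$ and the expression in (b) is $O(1/K)$. If $\alpha\le3$, the range $\lambda\le1/m$ contributes $O(1/K)$. The remaining range contributes
$$O\Big(\varepsilon v\int_{1/m}^1\lambda^{4-2\alpha}d\lambda\Big)=o(1),$$
because $\varepsilon v=O(1/m)$, and $\varepsilon v=o(1/m)$ at $\alpha=3$. Hence
$$H_0\sim\frac1{2v\varepsilon}\qquad(\alpha>2).\tag{A11}$$
This argument for $\alpha>2$ uses only $\varepsilon=O(1/\tau)$.

**Step 3: the other modes for $1<\alpha\le2$.** For $k\ne0$, Lemma 3 gives
$$0\le H_k-1\le u_k(1)\hat u_k(0)\le\mathbb P(J=1)/\Psi_k.$$
Here $\mathbb P(J=1)\lesssim1/N_m\to0$. Also $\Psi_k\ge m\min_b\mathbb P(Y=b)\gtrsim1/N_m$, so the $H_k$ are bounded.

The nonnegative numbers $1-\Psi_k$ have average $\mathbb P(Y=0)\to0$. Thus $\Psi_k\ge1/2$ for all but $o(m)$ values of $k$. It follows that $S\sim m$, uniformly in $\varepsilon$. With Step 2, this gives the table for $3/2<\alpha\le2$.

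For $\alpha<3/2$, (A7) and (A8) give $H_0\lesssim1$. Letting $\varepsilon\to0$ yields $\mathbb P(\Lambda_0<\infty)\lesssim1/m$.

For $\alpha=3/2$, (A6)–(A8) give $H_0\asymp1+m^{-1}\ln(1/\varepsilon)$ when $\varepsilon\le1/2$. With $\varepsilon=e^{-ym^2}$, one has $S/H_0\asymp1/y$ for large $m$, with constants independent of $y$. Hence
$$\mathbb P(\Lambda_0\le e^{ym^2})\lesssim y,\qquad\mathbb P(\Lambda_0>e^{ym^2})\lesssim1/y.$$

**Step 4: the other modes for $2<\alpha<3$.** Put $\beta=\alpha-2$. By (A10), $\Psi_k\gtrsim\omega_k^\beta$. By (A8), $\Phi(\lambda)\gtrsim\lambda^\beta$ for $\lambda\ge\omega_k$. Lemma 3 then gives
$$H_k\lesssim\int_0^1\max\{\lambda,\omega_k\}^{-2\beta}d\lambda\lesssim\omega_k^{-\beta}.\tag{A12}$$
The law (3) converges in total variation to its analogue on $\mathbb N\times\mathbb Z$. So if $\omega_k\to\omega\ne0$, each $u_k(n)$ converges. Since $u_k(n)\le1/((n+1)\Psi_k)$, $H_k$ converges to a limit $H(\omega)\ge1$.

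By (A12) and dominated convergence, $S/m\to\pi^{-1}\int_0^\pi H(\omega)d\omega\in[1,\infty)$. With (A11) and the asymptotics of $v$, this gives $S/H_0\to cx$.

**Step 5: the other modes for $\alpha=3$.** Write $\omega=\omega_k$. Then $\Psi_k\gtrsim\omega$. For $\omega\le1$, (A8) gives
$$\Phi(\lambda)\gtrsim\lambda\ln(2\pi/\omega)\quad(\lambda\le\sqrt\omega),\qquad\Phi(\lambda)\gtrsim\lambda\quad(\lambda\le1).\tag{A13}$$
Lemma 3 yields $H_k\lesssim1/(\omega\ln(2\pi/\omega))$ for all $1\le k\le m/2$. For fixed $K$, the modes with $k\le K$ or $\omega\ge1/K$ therefore contribute $O(m)$ to $S$.

Now take any sequence with $k\to\infty$ and $\omega\to0$. Since $\mathbb P(Y=b)\sim1/(2Bb^2)$ for large $|b|$,
$$\Psi_k\sim\frac\omega B\int_0^\infty\frac{1-\cos y}{y^2}\,dy=\frac{\pi\omega}{2B}.$$
Put $\delta=\Psi_k$, $\rho=\ln(1/\omega)/(B\delta)$ and $\lambda=y/\rho$, with $y>0$ fixed.

The pairs with $n+|b|\le\min\{m/2,1/\lambda\}$ contribute $\lambda\ln\min\{m,1/\lambda\}+O(\lambda)$ to $N_m\Phi(\lambda)$, and the others contribute $O(\lambda)$. Thus $\Phi(\lambda)\sim\delta y$. Moreover $\varepsilon=o(\delta)$, and
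$$\Xi_k(\lambda)\lesssim\sum_{d\ge1}d^{-2}\min\{1,\lambda d\}\min\{1,\omega^2d^2\}\lesssim\lambda\big(1+\ln(\omega/\lambda)\big)=o(\delta).$$
So (a) holds with $\gamma=1$. By (A13), the expression in (b) is $O(1/K+\sqrt\omega\ln(1/\omega))$. Lemma 4 gives
$$H_k\sim\frac{B^2}{\pi\omega\ln(1/\omega)}.$$
As the sequence was arbitrary, the relative error on the remaining modes is uniformly small for large $K$ and $m$. Summing over $\pm k$ gives $S\sim(B/\pi)^2m\ln\ln m$. With (A11), $S/H_0\to2Bx/\pi^2$.

**Step 6: the other modes for $\alpha>3$.** Fix $k$. For large $|b|$, $\mathbb P(Y=b)\sim|b|^{1-\alpha}/((\alpha-1)B)$. It follows that $\tau\Psi_k\to\mu_k$, where:

- for $\alpha<4$, $\mu_k$ is given by (6);
- for $\alpha=4$, $\mu_k=4\pi^2k^2/(3B)$;
- for $\alpha>4$, $\mu_k=2\pi^2k^2\lim_{m\to\infty}\mathbb EY^2$.

By dominated convergence, $\Xi_k(\lambda)\le\lambda\,\mathbb E[J(1-\cos\omega_kY)]=o(\lambda)$. Lemma 4, with $\gamma=1$, $\delta=\varepsilon+\Psi_k$ and $\rho=v/\delta$, gives
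$$H_k\sim\frac\tau{2v(x+\mu_k)}.$$
By Lemma 3 and (A10), $H_k\le1/\Psi_k\lesssim\tau k^{-\min\{\alpha-2,\,3/2\}}$ for $1\le k\le m/2$. This bound is summable in $k$, so
$$1+S/H_0\to\sum_{k\in\mathbb Z}\frac x{x+\mu_k}.$$
When $\mu_k=\mu_1k^2$, the sum is $\sqrt{cx}\coth\sqrt{cx}$ with $c=\pi^2/\mu_1$.

Every limiting transform tends to $1$ as $x\to0$ and to $0$ as $x\to\infty$. The continuity theorem gives convergence to a law on $(0,\infty)$. ∎

### A.7 Proof of Theorem 3

Let $r\ge m/2$. The weights of a step from radius $r$ agree in the network and on the cylinder at all targets of radius at least $m/4$. In either model, the other targets have total weight $O(mr^{1-\alpha})$. The two steps can therefore be coupled with failure probability
$$O(mr^{1-\alpha}/N_m).\tag{A14}$$

For $t\ge m$ and $t/2\le r\le t$, this is $O(1/h(t))$ by (A2) and Lemma 1. By Lemma 2, a line started at radius $t$ reaches radius $t/2$ within $K$ steps with probability $O(K/h(t))$. So for $t\ge m$ there is a coupling with
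$$\mathbb P\big(\min\{d_\partial,K\}\ne\min\{\Lambda_0,K\}\big)\lesssim K/h(t).\tag{A15}$$

There is also a constant $C_0$ such that, for large $t$, $L>C_0m$ implies $t\ge m$ and $h(t)\asymp L$. The first conclusion follows from $L\lesssim t$. For the second, recall that $L\asymp\ln t+h(t)$. If $m\ge\sqrt t$, then $L\gg\ln t$. If $m<\sqrt t$, then $h(t)$ exceeds a positive power of $t$.

In case (i), $L\gg\tau\ge m$. The claim follows from (A15) and the Proposition. The second statement of (iii) follows in the same way, with $K=\lceil e^{ym^2}\rceil$ and $y$ fixed.

In the remaining cases, Lemma 2 shows that $d_\partial/L$ is tight from above. It remains to bound $\mathbb P(d_\partial\le\eta L)$ for small $\eta$.

If $L>C_0m$, then (A15) bounds this probability by $\mathbb P(\Lambda_0\le\eta L)+O(\eta)+o(1)$. By the Proposition, this vanishes as $m\to\infty$ and then $\eta\to0$.

If $L\le C_0m$, the event has two possible causes. Either the first line reaches the central node within $\eta L$ steps, or the second visits one of at most $\eta L+1$ given non-central vertices. Their probabilities are $O(\eta)$ and $O(\eta+1/m)$. ∎

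### A.8 Proof of Theorem 4

Here $L\asymp t/v\gg\ln t$. Condition on radii $r>r'$ with $r/t\to y$ and $r'/t\to y'$, where $y>y'>0$, and put $a=r-r'$. Take $\varepsilon=xv/t$ in (5).

If $\theta<\infty$, then $\varepsilon=O(1/\tau)$. The $L^2$ convergence in Step 2, with $\rho=t/x$, gives
$$\sum_nu_0(n)u_0(n+a)\sim e^{-x(y-y')}H_0.$$
By the Proposition, $H_0/(H_0+S)\to\mathbb Ee^{-x\theta\Lambda_*}$. If $\theta=\infty$, the numerator in (5) is at most $H_0$, and $H_0/(H_0+S)\to0$. In both cases
$$v\Lambda_a/t\Rightarrow y-y'+\theta\Lambda_*.\tag{A16}$$

Fix $0<\delta<y'$. Let $I$ be the total number of steps that the two cylinder walks need to reach radius at most $\delta t$. By (A9), $\Phi(\lambda/t)\sim v\lambda/t$ for fixed $\lambda$. This is a weak law of large numbers for the radial steps on the time scale $t/v$. Hence $vI/t\to y+y'-2\delta$ in probability.

By (A14), these steps can be coupled with the network lines with probability tending to one. Indeed,
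$$\frac tv\,mt^{1-\alpha}\lesssim\Big(\frac mt\Big)^{\alpha-2}\to0.$$
On the coupling event, the path length differs from $\min\{\Lambda_a,I\}$ by at most the two remaining depths. By Lemma 2, these have mean $\lesssim\ln t+\delta t/v$, with a constant independent of $\delta$.

Use (A16), let $\delta\to0$, and average over the radii. This proves convergence in distribution. The second moment bound in Lemma 2 gives convergence of the means. Finally, $\mathbb E(U+U')=1$ and $\mathbb E|U-U'|=1/3$. ∎
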